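\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathscr T}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\Sc}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bd}{\mathbf d}
\newcommand{\br}{\mathbf r}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\one}{\mathbf 1}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
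\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gfd}{gfd}
\DeclareMathOperator{\sgn}{sgn}

\title{Equations of Tree Tensor Network Varieties\\ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ho\c{s}ten, Chakrabarty Paul, Schmidt and Skurt proved that minors of flattenings generate the prime ideal of a complex tree tensor network variety. We determine the fields over which this remains true. In odd characteristic $p$, it holds for all physical dimensions if and only if the ranks at each vertex satisfy $\sum_e(\min(r_e,p-1)-1)\le 2p-4$. In characteristic $2$ we classify the rank sequences for which it holds together with all smaller sequences, and a nonlocal condition appears. We also determine when the result holds over $\ZZ$, and show that in all other cases the minors can fail to be a Gr\"obner basis for every term order.
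\end{abstract}

\section{Introduction}

Tree tensor networks (TTN) go back to Hackbusch and K\"uhn \cite{HK09}, who used them to store a tensor of high order as a family of small tensors placed on a tree. Stars give the subspace (Tucker) format, and paths give tensor trains \cite{Ose11}. The tensors that admit such a representation form a variety whose natural equations have integer coefficients. We study these equations over an arbitrary field $K$.

A network consists of a finite tree $\T$, a physical dimension $d_v\ge1$ for each vertex $v$, and a rank $r_e\ge1$ for each edge $e$. Let $\psi$ be a tensor of indeterminates of format $\bd=(d_v)$. Removing an edge $e$ splits the vertices into two sets, and this gives a matrix flattening $\psi^{(e)}$. The tree tensor network variety is the zero set of
\[
J_K(\bd,\br)=\sum_e\big\langle (r_e+1)\text{-minors of }\psi^{(e)}\big\rangle\subseteq K[\psi].
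\]
The main theorem of Ho\c{s}ten, Chakrabarty Paul, Schmidt and Skurt \cite[Theorem 1.1]{HPSS26} states that $J_\CC(\bd,\br)$ is prime. Their proof rests on a theorem of Draisma and Kuttler \cite{DK09} in characteristic zero. We ask: \emph{for a given tree and given ranks, over which fields do the minors generate the prime ideal?}

Let $p>0$ be the characteristic of $K$. Put $q=p$ if $p$ is odd, and $q=4$ if $p=2$. The answer is governed by the condition
\begin{equation}\tag{A}
\sum_{e\ni v}\big(\min(r_e,q-1)-1\big)\le 2q-4\qquad\text{for every vertex }v.
\end{equation}

\begin{theorem}\label{thm:odd}
Fix $\T$ and $\br$, and let $K$ be a field of odd characteristic $p$. If {\rm(A)} holds, then $J_K(\bd,\br)$ is prime for every $\bd$. If {\rm(A)} fails, then $J_K(\bd,\br)$ is not radical for some $\bd$.
\end{theorem}

The bound involves neither the physical dimensions nor the size of the tree, and it allows ranks much larger than $p$. In characteristic $2$ a second condition is needed.
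\begin{itemize}
\item[(B)] In the forest formed by the edges of rank at least $2$, each component has a path that contains all of its edges of rank at least $3$ and all of its vertices of degree at least $4$.
\end{itemize}

\begin{theorem}\label{thm:two}
Fix $\T$ and $\br$, and let $K$ be a field of characteristic $2$.
\begin{enumerate}
\item If {\rm(A)} and {\rm(B)} hold, then $J_K(\bd,\br)$ is prime for every $\bd$.
\item If {\rm(A)} fails, then $J_K(\bd,\br)$ is not radical for some $\bd$.
\item If {\rm(B)} fails, then $J_K(\bd,\br')$ is not radical for some $\bd$, where $r'_e=\min(r_e,3)$.
\end{enumerate}
Thus $J_K(\bd,\br')$ is prime for all $\bd$ and all $\br'\le\br$ if and only if {\rm(A)} and {\rm(B)} hold.
\end{theorem}

For example, let $\T$ have maximal degree $3$ and let all ranks equal $r\ge2$. Then the ideal is prime for all $\bd$ exactly when $p\ge(3r+1)/2$ or $p=r=2$.

Two finer questions are not settled here. For one fixed $\bd$, our conditions are sufficient but need not be necessary. In characteristic $2$, we do not decide the single sequence $\br$ when (A) holds, (B) fails and some rank exceeds $3$. This case does not occur for stars or paths.

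The closest results in positive characteristic that we know concern two flattenings. Tensor trains of order $3$ are the double determinantal varieties of \cite{FK20,IL23}, and tensors of format $2\times a\times b$ are treated in \cite{CDS20}. For subspace varieties, the equations in characteristic zero are due to Landsberg and Weyman \cite{LW07}, and L\H{o}rincz \cite{Lor20} obtains strong $F$-regularity under good filtration hypotheses.

Our proof has two steps. The first compares $K[\psi]/J_K$ with the ring of polynomials in the local cores that are invariant under base changes on the edges.

\begin{theorem}\label{thm:inv}
Let $K$ be algebraically closed of characteristic $p>0$. Assume {\rm(A)}, and also {\rm(B)} if $p=2$. Then contraction identifies $K[\psi]/J_K(\bd,\br)$ with this ring of invariants, so it is a normal domain. For odd $p$ it is strongly $F$-regular, hence Cohen--Macaulay.
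\end{theorem}

We detect any failure of the comparison by maps into tensor products of Frobenius twists. Serre duality for Schur algebras, in the form given by Cha\l upnik, Touz\'e and Krause \cite{Cha08,Cha16,Tou13,Kra13}, then reduces the problem to an inequality for labelings of the tree by partitions. In the second step we construct $p$-torsion in $\ZZ[\psi]/J_\ZZ$ when the conditions fail.

Section 6 of \cite{HPSS26} asks whether the minors form a Gr\"obner basis for some term order. The torsion gives a negative answer, already over $\CC$, whenever three edges of rank at least $2$ meet and $\bd$ is suitably chosen. For all other networks, including all tensor trains, the ideal is prime over every integral domain.

Section \ref{sec:ttn} describes the coordinate ring in terms of symmetric groups. Section \ref{sec:twists} recalls the representation theory we need and bounds certain extension groups. Section \ref{sec:inv} proves Theorem \ref{thm:inv}, and Section \ref{sec:eq} proves Theorems \ref{thm:odd} and \ref{thm:two}. Section \ref{sec:GB} treats integer coefficients and Gr\"obner bases.

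\section{Tree tensor network varieties}\label{sec:ttn}

We allow a physical space at every vertex. The convention of \cite{HPSS26} is the case where $d_v=1$ at internal vertices. Conversely, a physical space at an internal vertex $v$ can be moved to a new leaf, attached by an edge of rank $d_v$ that contributes no minors. So the two conventions give the same class of ideals.

Put $V_v=K^{d_v}$, so that $K[\psi]=\Sym(\bigotimes_vV_v)$. Write $R_K=K[\psi]/J_K=K\otimes R_\ZZ$, and let $R_{K,n}$ be its part of degree $n$. For each edge let $E_e=K^{r_e}$. Assign $E_e$ to one endpoint of $e$ and $E_e^*$ to the other, and let $W_v$ be the tensor product of the spaces assigned to $v$. The group $G=\prod_e\GL(E_e)$ acts on
\[
P=\bigotimes_v\Sym(V_v\otimes W_v)\qquad\text{and on}\qquad P_n=\bigotimes_v\Sym^n(V_v\otimes W_v).
\]
The scalars in $\GL(E_e)$ force a multihomogeneous invariant to have the same degree at both ends of $e$. Hence $P^G=\bigoplus_nP_n^G$.

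\begin{definition}
The \emph{contraction map} $\varphi:K[\psi]\to P^G$ is the algebra homomorphism that sends $\bigotimes_vx_v$ to $\bigotimes_vx_v\otimes\bigotimes_e\mathrm{id}_{E_e}\in P_1$. It is defined over $\ZZ$.
\end{definition}

The first assertion below is \cite[Propositions 2.2 and 2.5]{HPSS26} over an arbitrary field.

\begin{proposition}\label{prop:nil}
We have $\ker\varphi=\sqrt{J_K}$. If $R_\ZZ$ has $p$-torsion, then $J_K$ is not radical for any field $K$ of characteristic $p$.
\end{proposition}

\begin{proof}
For the first assertion we may assume that $K$ is algebraically closed. The flattening at $e$ of a contracted tensor factors through $E_e$, so the minors vanish on it. Conversely, take a tensor satisfying all rank conditions, and factor its flattening at $e$ through $E_e$. The two factors can be chosen so that each arises from the tensor by a linear map on the other side of $e$. They therefore satisfy the rank conditions on their subtrees, and by induction the tensor is a contraction. Now apply the Nullstellensatz.

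The torsion subgroup of $R_{\ZZ,n}$ is a direct summand, and $\varphi$ kills it. If it has $p$-torsion, it gives a nonzero subspace of $R_{K,n}$ killed by $\varphi$.
\end{proof}

We write $\varphi_n:R_{K,n}\to P_n^G$ for the induced map, and describe it using symmetric groups. Passing to symmetric groups is a familiar device in characteristic zero; see \cite{Rai12}.

Let $y_k=\sum_{\sigma\in\Sg_k}\sgn(\sigma)\sigma$. Let $\fa_r\subseteq\ZZ\Sg_n$ be the two-sided ideal generated by $y_{r+1}$, with $\fa_r=0$ if $n\le r$, and set $A_{r,n}=\ZZ\Sg_n/\fa_r$. De Concini and Procesi \cite[\S4]{DP76} proved that
\begin{equation}\label{eq:SW}
K\otimes A_{r,n}\cong\End_{\GL_r}\big((K^r)^{\otimes n}\big)
\end{equation}
for every infinite field $K$. In particular, $A_{r,n}$ is torsion-free and embeds in $\End((\ZZ^r)^{\otimes n})$.

Let $\Sigma=\prod_v\Sg_n$. The factor at $v$ permutes the factors of $V_v^{\otimes n}$. The factors at the two ends of $e$ act on $A_{r_e,n}$ by $a\mapsto\sigma a\tau^{-1}$. A group written as a subscript denotes coinvariants.

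\begin{proposition}\label{prop:sym}
Over $\ZZ$, and hence over every field,
\[
R_n\cong\Big(\bigotimes_vV_v^{\otimes n}\otimes\bigotimes_eA_{r_e,n}\Big)_\Sigma .
\]
Over an infinite field, $\varphi_n$ is the natural map $(X^G)_\Sigma\to(X_\Sigma)^G$ for $X=\bigotimes_v(V_v\otimes W_v)^{\otimes n}$.
\end{proposition}

\begin{proof}
First replace each $A_{r_e,n}$ by $\ZZ\Sg_n$. Since $\T$ is a tree, $\Sigma$ acts transitively on the tuples of permutations $(\sigma_e)$, and the stabilizer of the identity tuple is the diagonal $\Sg_n$. So the coinvariants are $(\bigotimes_vV_v^{\otimes n})_{\Sg_n}=\ZZ[\psi]_n$.

Returning to $A_{r_e,n}$ means dividing by the classes of the elements $x\otimes\sigma y_{r_e+1}\tau\otimes(\sigma_f)_{f\ne e}$, where $x$ is a basis tensor. Acting by $\Sigma$ and working outward from $e$, we may assume that $\sigma$, $\tau$ and all $\sigma_f$ are the identity. The class is then obtained from a monomial by antisymmetrizing the row indices, with respect to $\psi^{(e)}$, of its first $r_e+1$ variables. These classes span the degree $n$ part of the ideal of $(r_e+1)$-minors. The last assertion follows from \eqref{eq:SW} by evaluating on the identity tuple.
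\end{proof}

In characteristic zero, coinvariants of a finite group commute with invariants. So $\varphi_n$ is bijective there, which recovers \cite[Theorem 1.1]{HPSS26}.

\section{Tensor products of Frobenius twists}\label{sec:twists}

In this section and the next, $K$ is algebraically closed of characteristic $p>0$, and $n\ge1$.

\begin{definition}
A \emph{label} is a partition $\mu=(p^{k_1},\dots,p^{k_l})$ of $n$ into powers of $p$. The \emph{trivial} label is $\one=(1^n)$. With $V^{(k)}$ the $k$th Frobenius twist of $V$, we set
\[
Y_\mu(V)=V^{(k_1)}\otimes\dots\otimes V^{(k_l)},\qquad\delta(\mu)=\sum_j(\mu_j-1),\qquad h(\mu)=\sum_j\lfloor\mu_j/q\rfloor .
\]
\end{definition}

Note that $Y_\mu$ commutes with tensor products and duals. We write $\Delta(\lambda)$ and $\nabla(\lambda)$ for the Weyl and dual Weyl modules of a reductive group. A \emph{good} filtration is one with factors $\nabla(\lambda)$. We use the following known facts.

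\begin{itemize}
\item[(F1)] The good filtration dimension $\gfd M$ is the least length of a right resolution of $M$ by modules with good filtrations. It equals the largest $i$ with $\Ext^i(\Delta(\lambda),M)\ne0$ for some $\lambda$. In particular, the cohomology of $M$ vanishes above degree $\gfd M$. Also $\gfd(M\otimes N)\le\gfd M+\gfd N$. See \cite{FP86} and \cite[II.4]{Jan03}.

\item[(F2)] A polynomial $\GL_r$-module $M$ of degree $m$ has $\gfd M\le(r-1)\lfloor m/p\rfloor$ \cite[Corollary 5.7]{Par03}.

\item[(F3)] Let $\dim V\ge n$. The polynomial $\GL(V)$-modules of degree $n$ are the modules over the Schur algebra $\Sc(V)$. This algebra has finite global dimension, and its Ext groups agree with those of $\GL(V)$. The module $V^{\otimes n}$ is projective and injective. The space $\Hom(V^{\otimes n},M)$ is the \emph{multilinear} weight space of $M$, of weight $(1^n,0,\dots,0)$, and $\Hom(M,V^{\otimes n})$ is its dual. For any space $W$, the module $\Sym^n(V\otimes W)$ is injective, and
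\[
\Hom_{\Sc(V)}\big(Y_\mu(V),\Sym^n(V\otimes W)\big)\cong Y_\mu(W)
\]
as $\GL(W)$-modules. See \cite{Gre80} and \cite[\S\S2--3]{FS97}.

\item[(F4)] Let $E\subseteq V$ be spanned by the first $r$ basis vectors. Let $\tau M$ be the sum of the weight spaces of $M$ whose weights are supported on the first $r$ coordinates. The exact functor $\tau$ sends $\nabla(\lambda)$ to the corresponding $\GL(E)$-module if $\lambda$ has at most $r$ parts, and to zero otherwise. If $M$ has a good filtration, then $\Hom_{\GL(V)}(V^{\otimes n},M)\to\Hom_{\GL(E)}(E^{\otimes n},\tau M)$ is surjective. See \cite[\S6.5]{Gre80} and \cite[Appendix A3]{Don98}.
\end{itemize}

For a finite-dimensional algebra $\Sc$ of finite global dimension, the \emph{Serre functor} $\mathbb S=\Sc^*\otimes^{\mathbf L}_\Sc-$ on the bounded derived category satisfies $\Hom(Y,X)^*\cong\Hom(X,\mathbb SY)$. For a composition $\alpha$ of $n$, put $\Lambda^\alpha V=\bigotimes_i\Lambda^{\alpha_i}V$.

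\begin{theorem}[\cite{Cha08,Cha16,Tou13,Kra13}]\label{thm:serre}
Let $\dim V\ge n$ and let $\mu$ be a label.
\begin{enumerate}
\item $\Ext^i(\Lambda^\alpha V,Y_\mu(V))=0$ for $i\ne\delta(\mu)$, and $\Ext^{\delta(\mu)}(\Lambda^nV,Y_\mu(V))=K$.
\item The Serre functor of $\Sc(V)$ sends $Y_\mu(V)$ to $Y_\mu(V)[2\delta(\mu)]$.
\end{enumerate}
\end{theorem}

The references express this through the Ringel duality functor $\Theta$, for which $\Ext^i(\Lambda^\alpha V,M)$ is the $\alpha$-weight space of $H^i\Theta M$. This functor commutes with tensor products, it moves $V^{(k)}$ to cohomological degree $p^k-1$, and $\Theta^2$ is inverse to $\mathbb S$.

\begin{lemma}\label{lem:embed}
If $\dim V\ge n$, then every simple $\Sc(V)$-module embeds in some $Y_\mu(V)$.
\end{lemma}

\begin{proof}
By Steinberg's tensor product theorem, the module is $\bigotimes_kL(\lambda^k)^{(k)}$ for $p$-restricted partitions $\lambda^k$. Each $L(\lambda^k)$ has a nonzero multilinear weight space by the theorem of Clausen and James \cite[\S6.4]{Gre80}. So it embeds in a tensor power of $V$.
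\end{proof}

\subsection{Extensions along an edge}

For $E=K^r$ and labels $\mu,\nu$, define
\[
t_r(\mu,\nu)=\sup\big\{i:\Ext^i_{\GL(E)}(Y_\mu(E),Y_\nu(E))\ne0\big\},
\]
with $\sup\emptyset=-\infty$. These Ext groups are the cohomology of $Y_\mu(E^*)\otimes Y_\nu(E)$. The inverse transpose automorphism exchanges $E$ and $E^*$. So $t_r$ is symmetric, and (F1) gives
\begin{equation}\label{eq:gfd}
t_r(\mu,\nu)\le\gfd Y_\mu(E)+\gfd Y_\nu(E).
\end{equation}
Scalars act trivially on $Y_\mu(E^*)\otimes Y_\nu(E)$, so we may also compute its cohomology over $\SL(E)$.

\begin{lemma}\label{lem:upper}
Let $\mu$ and $\nu$ be labels.
\begin{enumerate}
\item[(a)] $\gfd Y_\mu(E)\le\delta(\mu)$, and so $t_r(\mu,\nu)\le\delta(\mu)+\delta(\nu)$.
\item[(b)] If $\mu\ne\one$, then $t_r(\mu,\one)\le\delta(\mu)-1$.
\item[(c)] If $p$ is odd or $r=1$, then $\gfd Y_\mu(E)\le(r-1)h(\mu)$, and so $t_r(\mu,\nu)\le(r-1)(h(\mu)+h(\nu))$.
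\item[(d)] If $p=2$, then $t_2(\mu,\nu)\le n$. If moreover $\mu$ or $\nu$ has a part $1$, then $t_2(\mu,\nu)\le h(\mu)+h(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\dim V\ge\max(n,r)$ and write $\delta=\delta(\mu)$. Every Weyl module for $\Sc(V)$ has a finite right resolution by sums of modules $\Lambda^\alpha V$ \cite{AB88}. By Theorem \ref{thm:serre}(1) and dimension shifting, $\Ext^i(\Delta(\lambda),Y_\mu(V))=0$ for $i>\delta$. Hence there is a resolution
\begin{equation}\label{eq:res}
0\to Y_\mu(V)\to X^0\to\dots\to X^\delta\to0
\end{equation}
by $\Sc(V)$-modules with good filtrations. Applying $\tau$ gives such a resolution of $Y_\mu(E)$, which proves (a).

The complex $\Hom(E^{\otimes n},\tau X^\bullet)$ computes $\Ext^*(E^{\otimes n},Y_\mu(E))$. By (F4) it is a quotient of $\Hom(V^{\otimes n},X^\bullet)$. If $\delta\ge1$, the last differential of the latter complex is surjective, because $V^{\otimes n}$ is projective. The same then holds for the quotient, which proves (b).

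Part (c) and the first bound in (d) follow from (F1), \eqref{eq:gfd}, and (F2) applied to each factor $E^{(k)}$.

For the last bound, write $Y_\mu(E^*)\otimes Y_\nu(E)\cong E^{\otimes a}\otimes M^{(1)}$ as $\SL_2$-modules. Here $a\ge1$, and $M$ has one factor $E^{(k-1)}$ for each part $2^k>1$ of $\mu$ or $\nu$. By (F2), $\gfd M\le h(\mu)+h(\nu)$. Multiplication is an isomorphism
\begin{equation}\label{eq:St}
E\otimes(\Sym^jE)^{(1)}\cong\Sym^{2j+1}E .
\end{equation}
So the exact functor $E^{\otimes a}\otimes(-)^{(1)}$ preserves good filtrations, and it does not increase $\gfd$.
\end{proof}

The next lemma is needed only for the negative results in characteristic $2$. For $p=2$ and $n=4$ we abbreviate the labels as $\one$, $211$, $22$, $4$.

\begin{lemma}\label{lem:lower}
For $p=2$ and $n=4$,
\[
t_3(22,\one)=1,\quad t_3(4,\one)=2,\quad t_2(4,\one)=1,\quad t_2(22,22)=t_2(22,4)=4 .
\]
\end{lemma}

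\begin{proof}
The upper bounds are in Lemma \ref{lem:upper}. For $r=3$, the resolution \eqref{eq:res} gives a sequence of complexes
\[
0\to\Hom(\Lambda^4V,X^\bullet)\to\Hom(V^{\otimes4},X^\bullet)\to\Hom(E^{\otimes4},\tau X^\bullet)\to0 .
\]
It is exact by (F4) and a dimension count, since $\Lambda^4V$ is the only $\nabla(\lambda)$ killed by $\tau$. In degree $\delta(\mu)>0$, the first complex has cohomology $K$ and the second has none. So the third has cohomology in degree $\delta(\mu)-1$.

Now let $E=\langle x,y\rangle$ and work over $\SL_2$. Consider the extension
\[
\xi:\quad0\to E^{(1)}\to\Sym^2E\to K\to0 .
\]
Twisting it and tensoring with $E$ gives an extension of $E$ by $E\otimes E^{(2)}$. By \eqref{eq:St} its middle term is the indecomposable module $\Sym^5E$, so $H^1(\SL_2,E^{\otimes2}\otimes E^{(2)})\ne0$. Since $E$ is a summand of $E\otimes E^*\otimes E$, the module $E^{\otimes2}$ is a summand of $E^{\otimes4}$. Thus $t_2(4,\one)=1$.

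The three-dimensional module $\Gamma=\Sym^4E/E^{(2)}$ is generated by its highest weight vector $x^3y$. So it is the Weyl module $\Delta(2)=\ker(E\otimes E\to K)$, and we obtain a $2$-extension
\[
\eta:\quad0\to E^{(2)}\to\Sym^4E\to E\otimes E\to K\to0 .
\]
Restrict to the first Frobenius kernel $U$ of a root subgroup. Its modules are the $K[\partial]/(\partial^2)$-modules, where $\partial=x\,\partial/\partial y$. Cohomology in positive degrees is $\ker\partial/\operatorname{im}\partial$, and $H^*(U,K)$ is a polynomial ring in one variable.

The class $\xi$ stays nonzero on $U$, since $\partial(xy)=x^2$. So does $\eta$. Indeed, $H^0(U,K)\to H^1(U,\Gamma)$ is injective because $E\otimes E$ is free. Next, $H^1(U,\Gamma)\to H^2(U,E^{(2)})$ is injective because $H^1(U,\Sym^4E)$ is spanned by $y^4$, which vanishes in $\Gamma$. As $U$ acts trivially on Frobenius twists and $H^*(U,K)$ is a domain, the cup products $\xi^4$ and $\xi^2\eta$ are nonzero. This gives the last two values.
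\end{proof}

\section{TTN coordinate rings are rings of invariants}\label{sec:inv}

A \emph{labeling} $\bmu=(\mu_v)$ assigns a label to each vertex. Its \emph{excess} is
\[
\varepsilon(\bmu)=\sum_{e=\{v,w\}}t_{r_e}(\mu_v,\mu_w)-2\sum_v\delta(\mu_v).
\]
We call $\bmu$ nontrivial if some $\mu_v\ne\one$. Let $\varepsilon_n$ be the largest excess of a nontrivial labeling by partitions of $n$, or $-\infty$ if there is none.

\begin{proposition}\label{prop:crit}
If $\varepsilon_n\le-2$, then $\varphi_n$ is bijective for every $\bd$. If $\varepsilon_n=-1$ and all $d_v\ge n$, then $R_{\ZZ,n}$ has $p$-torsion.
\end{proposition}

\begin{proof}
The map $\varphi_n$ is natural in the spaces $V_v$, so it is a direct summand of the corresponding map for larger dimensions. We may therefore assume that all $d_v\ge n$. Set
\[
\Sc=\bigotimes_v\Sc(V_v),\qquad Y_\bmu=\bigotimes_vY_{\mu_v}(V_v),\qquad Q=\bigotimes_vV_v^{\otimes n}.
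\]
Let $C$ be the Hochschild complex of the $G$-module $P_n$, with terms $P_n\otimes K[G]^{\otimes i}$. By (F3) it is a complex of injective $\Sc$-modules. Its cohomology $H^*(G,P_n)$ has finite total dimension \cite[II.4]{Jan03}, so we may regard $C$ as an object of the bounded derived category of finite-dimensional $\Sc$-modules. By (F3) and the K\"unneth formula,
\[
\Ext^*_\Sc(Y_\bmu,C)=H^*\Big(G,\bigotimes_vY_{\mu_v}(W_v)\Big)\cong\bigotimes_{e=\{v,w\}}\Ext^*_{\GL(E_e)}\big(Y_{\mu_v}(E_e),Y_{\mu_w}(E_e)\big).
\]
The Serre functor commutes with outer tensor products. So Theorem \ref{thm:serre}(2) makes $\Ext^j_\Sc(C,Y_\bmu)$ dual to $\Ext_\Sc^{i}(Y_\bmu,C)$ for $i=2\sum_v\delta(\mu_v)-j$. Therefore
\begin{equation}\label{eq:least}
\inf\{j:\Ext^j_\Sc(C,Y_\bmu)\ne0\}=-\varepsilon(\bmu).
\end{equation}

Let $Z$ be the cone of the map $R_{K,n}\to P_n^G\to C$. Its cohomology is $\ker\varphi_n$ in degree $-1$, $\operatorname{coker}\varphi_n$ in degree $0$, and $H^i(G,P_n)$ in degree $i>0$. None of these modules has a multilinear weight. Indeed, the multilinear weight space of $P_n$ is $\bigotimes_vW_v^{\otimes n}$. It has a good filtration, hence no higher cohomology. Its invariants are $K\otimes\bigotimes_eA_{r_e,n}$, and by Proposition \ref{prop:sym} the map $\varphi_n$ identifies them with the multilinear weight space of $R_{K,n}$.

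By Proposition \ref{prop:sym}, a free presentation of $K\otimes\bigotimes_eA_{r_e,n}$ over $K\Sigma$ gives a projective presentation $Q^a\to Q^b\to R_{K,n}\to0$. If $\bmu$ is nontrivial, then $Y_\bmu$ has no multilinear weight, so $\Hom(Q,Y_\bmu)=0$. Thus $\Ext^j(R_{K,n},Y_\bmu)=0$ for $j\le1$, and
\begin{equation}\label{eq:ZC}
\Ext^j_\Sc(Z,Y_\bmu)\cong\Ext^j_\Sc(C,Y_\bmu)\qquad\text{for $j\le1$ and nontrivial $\bmu$.}
\end{equation}

If $Z$ is acyclic, then \eqref{eq:least} and \eqref{eq:ZC} give $\varepsilon_n\le-2$. Otherwise let $s\ge-1$ be the largest degree with $H^sZ\ne0$. Then $\Ext^j(Z,Y_\bmu)=0$ for $j<-s$, and
\[
\Ext^{-s}(Z,Y_\bmu)=\Hom(H^sZ,Y_\bmu).
\]
A simple quotient of $H^sZ$ is an outer tensor product of simple modules. By Lemma \ref{lem:embed}, the last group is therefore nonzero for some $\bmu$. This $\bmu$ is nontrivial, since $H^sZ$ has no multilinear weight. Now \eqref{eq:least} and \eqref{eq:ZC} give $\varepsilon_n=s$.

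Consequently, $\varepsilon_n\le-2$ forces $Z$ to be acyclic, and then $\varphi_n$ is bijective. If $\varepsilon_n=-1$, then $\varphi_n$ is surjective and not injective. The invariants are the kernel of a linear map defined over $\ZZ$, so their dimension over $K$ is at least their dimension over $\CC$. Hence
\[
\dim R_{K,n}>\dim P_n^G\ge\dim R_{\CC,n},
\]
and $R_{\ZZ,n}$ has $p$-torsion.
\end{proof}

\begin{proposition}\label{prop:ineq}
Assume {\rm(A)}, and also {\rm(B)} if $p=2$. Then $\varepsilon_n\le-2$ for all $n$.
\end{proposition}

\begin{proof}
Fix a nontrivial labeling, and write $\delta_v=\delta(\mu_v)$ and $h_v=h(\mu_v)$. Call $v$ \emph{active} if $\mu_v\ne\one$. Each part $m>1$ of a label satisfies $(q-2)\lfloor m/q\rfloor\le m-2$. For $p=2$ it also satisfies $m/2+\lfloor m/4\rfloor\le m-1$. Summing over the parts gives
\begin{align}
(q-2)h_v&\le\delta_v-1&&\text{if $v$ is active,}\label{eq:h}\\
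n/2+h_v&\le\delta_v&&\text{if $p=2$ and $\mu_v$ has no part $1$.}\label{eq:even}
\end{align}

Call an edge \emph{large} if $r_e\ge q-1$. Call it \emph{special} if $p=r_e=2$ and neither of its two labels has a part $1$. All other edges are \emph{ordinary}. Let $F$ be the forest consisting of the active vertices and the large or special edges between them. If $p=2$, choose a nonempty path as in (B) in each component, and call these paths \emph{distinguished}.

We let each edge charge its endpoints as follows.
\begin{itemize}
\item An ordinary edge charges $(r_e-1)h_v$ to each endpoint $v$.
\item A large edge in $F$ charges $\delta_v$ to each endpoint $v$. Any other large edge charges $\delta_v-1$ to its active endpoint $v$, if it has one.
\item A special edge on a distinguished path charges $n/2$ to each endpoint.
\item Any other special edge charges $n$ to its \emph{head}, the endpoint farther from the distinguished path of its component.
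\end{itemize}
By Lemma \ref{lem:upper}, the edge $e=\{v,w\}$ charges at least $t_{r_e}(\mu_v,\mu_w)$ in total. Inactive vertices receive no charge.

Let $v$ be active. If $v$ is a head, put $k_v=2$. Otherwise let $k_v$ be the number of edges of $F$ at $v$ that are large or lie on a distinguished path. A vertex is the head of at most one edge. It then lies off the distinguished path, so it meets no large edge. Thus $\sum_vk_v$ is twice the number of edges of $F$. We claim that $v$ receives at most $2\delta_v-2+k_v$.

If $v$ is a head, then by (B) it meets at most three edges of rank greater than $1$, all of rank $2$. It receives at most $n+2h_v$, which is at most $2\delta_v$ by \eqref{eq:even}.

Otherwise, suppose that $v$ meets $a$ large edges, and $b$ special edges on a distinguished path. Then $a+b\le2$, by (A) for odd $p$ and by (B) for $p=2$. By \eqref{eq:even}, these edges charge $v$ at most $(a+b)(\delta_v-1)+k_v-bh_v$. Each remaining edge at $v$ charges it at most $(r_e-1)h_v$. By (A), their numbers $r_e-1$ sum to at most $(2-a)(q-2)-b$. Since $b=0$ or $q=4$, we have $2b=b(q-2)$. So $v$ receives at most
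\[
(a+b)(\delta_v-1)+k_v+(2-a-b)(q-2)h_v\le2\delta_v-2+k_v ,
\]
by \eqref{eq:h}. This proves the claim.

Summing over the active vertices gives
\[
\varepsilon(\bmu)\le2\,\#\{\text{edges of }F\}-2\,\#\{\text{vertices of }F\}\le-2,
\]
because $F$ is a nonempty forest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Propositions \ref{prop:crit} and \ref{prop:ineq} give $R_K\cong P^G$. A ring of invariants of a polynomial ring is a normal domain.

Let $p$ be odd. By Hashimoto's theorem \cite{Has01}, the invariants of a connected reductive group in a symmetric algebra with a good filtration form a strongly $F$-regular ring. So it suffices to show that each $M=\Sym^n(V_v\otimes W_v)$ has a good filtration as a $G$-module. We may assume $d_v\ge n$. If $v$ meets $a$ large edges, then (A), \eqref{eq:h} and Lemma \ref{lem:upper} give, for every label $\mu$,
\[
\gfd Y_\mu(W_v)\le a\delta(\mu)+(2-a)(p-2)h(\mu)\le2\delta(\mu).
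\]
Let $C$ be the Hochschild complex of $M\otimes\Delta(\lambda)^*$, viewed as a complex of $\Sc(V_v)$-modules. Then $\Ext^i(Y_\mu(V_v),C)=\Ext^i_G(\Delta(\lambda),Y_\mu(W_v))$ vanishes for $i>2\delta(\mu)$. By Serre duality, $\Ext^j(C,Y_\mu(V_v))=0$ for $j<0$. As before, Lemma \ref{lem:embed} shows that $C$ has no cohomology in positive degrees. This holds for all $\lambda$, so $\gfd M=0$.
\end{proof}

\section{Equations of tree tensor network varieties}\label{sec:eq}

Since $R_K\subseteq R_{\overline K}$, Theorem \ref{thm:inv} proves the positive assertions of Theorems \ref{thm:odd} and \ref{thm:two}. By Proposition \ref{prop:nil}, it remains to construct torsion. We may pass to any subtree, since setting $d_u=1$ outside it leaves no minors on the other edges.

Consider a star in which all physical dimensions equal $n$, and let $V=\ZZ^n$. By Proposition \ref{prop:sym},
\[
R_{\ZZ,n}=\Big(V^{\otimes n}\otimes\bigotimes_eN_e\Big)_{\Sg_n},\qquad N_e=V^{\otimes n}/\fa_{r_e}V^{\otimes n}.
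\]
The module $V^{\otimes n}$ is the sum of the permutation modules $M^\alpha=\ZZ[\Sg_n/\Sg_\alpha]$ over its weights $\alpha$, where $\Sg_\alpha$ is a Young subgroup. Hence
\begin{equation}\label{eq:star}
R_{\ZZ,n}=\bigoplus_\beta\Big(\bigotimes_eN_e\Big)_{\Sg_\beta},\qquad N_e=\bigoplus_\alpha M^\alpha/\fa_{r_e}M^\alpha .
\end{equation}
The summands of $N_e$ include $A_{r_e,n}$, and also $M^\alpha$ whenever $\alpha$ has at most $r_e$ nonzero parts.

\begin{lemma}\label{lem:restrict}
For $1\le k\le n$, the $(\Sg_k,\Sg_{k-1})$-bimodule $A_{r,k}$ is a direct summand of $A_{r,n}$.
\end{lemma}

\begin{proof}
By induction we may take $n=k+1$. View both rings as rings of operators on tensor powers of $\ZZ^r$. Let $s$ be the transposition $(k,k+1)$, and let $\operatorname{tr}$ be the partial trace over the last factor. It sends permutations to integer multiples of permutations, and $\operatorname{tr}(s)=1$. So $b\mapsto\operatorname{tr}(bs)$ is a bimodule map that splits $a\mapsto a\otimes1$.
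\end{proof}

\subsection{Odd characteristic}

Let $\Omega^j$ denote the $j$th syzygy of the trivial module $\ZZ_p$ in its minimal projective resolution over $\ZZ_p\Sg_p$.

\begin{lemma}\label{lem:syzygy}
Let $p$ be odd and $0\le j\le\min(r,p-1)-1$. For all large $n$, the module $\Omega^j$ is a direct summand of the restriction of $\ZZ_p\otimes A_{r,n}$ to $\Sg_p$. If $j=r-1$, one can take $n=p$.
\end{lemma}

\begin{proof}
On an abacus with $p$ runners, place $r$ beads so that exactly $j+1$ runners are occupied, and push them to the top. This defines a $p$-core $\kappa$, which can be taken empty if $j=r-1$. By Lemma \ref{lem:restrict}, it suffices to treat $n=|\kappa|+p$.

The block of $\Sg_n$ with core $\kappa$ has weight one, and its structure is classical \cite[Chapter 6]{JK81}. Its partitions form a chain $\lambda^0\rhd\dots\rhd\lambda^{p-1}$ in the dominance order. It has simple modules $D_0,\dots,D_{p-2}$, and $\lambda^i$ reduces modulo $p$ to $D_{i-1}+D_i$, with undefined terms omitted. So the projective cover $\Pi_i$ of $D_i$ over $\ZZ_p$ has character $\lambda^i+\lambda^{i+1}$. Let $L_i$ be its torsion-free quotient with character $\lambda^i$.

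A partition in this block has at most $r$ parts exactly when it arises by moving one of our $r$ beads down one step. There are $j+1$ such partitions, and by dominance they are $\lambda^0,\dots,\lambda^j$. So the summand $\Pi_j/\fa_r\Pi_j$ of the torsion-free module $\ZZ_p\otimes A_{r,n}$ has character $\lambda^j$. It is therefore $L_j$.

For $i<j$, the kernel of $\Pi_i\to L_i$ reduces modulo $p$ to a submodule of $\Pi_i/p\Pi_i$ with composition factors $D_i$ and $D_{i+1}$. Its socle is $D_i$, so its head is $D_{i+1}$. The kernel is thus a quotient of $\Pi_{i+1}$, and it is isomorphic to $L_{i+1}$. Hence $L_j$ is the $j$th syzygy of $L_0$.

It remains to see that the restriction of $L_0$ to $\Sg_p$ has a trivial summand. By Young's rule, the block component of $\ZZ_p\otimes M^{\lambda^0}$ has character $\lambda^0$. It reduces to $D_0$, so it is $L_0$. Proper Young subgroups of $\Sg_p$ have order prime to $p$. So the restriction of $L_0$ is a sum of trivial and projective modules. It is not projective: by the Murnaghan--Nakayama rule, its character at a $p$-cycle is $\pm\chi^\kappa(1)\ne0$.
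\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Suppose that (A) fails at $v$, and pass to the star of $v$. Choose integers $0\le j_e\le\min(r_e,p-1)-1$ with sum $2p-3$. The module $\bigotimes_e\Omega^{j_e}$ is the sum of $\Omega^{2p-3}$ and a projective module. Take $n$ large and $\Sg_\beta=\Sg_p$ in \eqref{eq:star}. By Lemma \ref{lem:syzygy}, the group $(\Omega^{2p-3})_{\Sg_p}$ is a summand of $\ZZ_p\otimes R_{\ZZ,n}$. The long exact homology sequence shows that it contains
\[
H_1(\Sg_p,\Omega^{2p-4})=H_{2p-3}(\Sg_p,\ZZ_p)=\ZZ/p .\qedhere
\]
\end{proof}

\begin{example}\label{ex:333}
Suppose that the ranks of a star satisfy $r_e<p$ and $\sum_e(r_e-1)=2p-3$. Then we can take $n=p$ and $\beta=(p)$, so the center needs only physical dimension $1$. Thus the minors of the ordinary subspace variety in $K^p\otimes\dots\otimes K^p$ miss an equation of degree $p$. The smallest instance is format $3\times3\times3$ with ranks $(2,2,2)$ in characteristic $3$.
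\end{example}

\subsection{Characteristic two}

We call a tree with ranks a \emph{tripod} if it consists of three legs joined at a center, where each leg is one of the following:
\begin{itemize}
\item a path of $\ell\ge0$ edges of rank $2$, followed by one pendant edge of rank $3$;
\item a path of $\ell\ge1$ edges of rank $2$, followed by three pendant edges of rank $2$.
\end{itemize}
We also require that at most one leg has $\ell=0$.

\begin{lemma}\label{lem:small}
Let all $d_v=4$. Then $R_{\ZZ,4}$ has $2$-torsion for every tripod, and for the stars with ranks $(3,3,3)$, $(3,3,2)$, $(3,2,2,2)$ and $(2,2,2,2,2)$.
\end{lemma}

\begin{proof}
For the star $(3,3,3)$, take $\Sg_\beta=\Sg_2\times\Sg_2$ in \eqref{eq:star}. The torsion of $(A_{3,4}^{\otimes3})_{\Sg_\beta}$ is the Tate cohomology group $\widehat H^{-1}(\Sg_\beta,A_{3,4}^{\otimes3})$. The sequence $0\to\sgn\to\ZZ\Sg_4\to A_{3,4}\to0$ identifies it with $H^2(\Sg_\beta,\sgn)$. By the K\"unneth formula, this contains $H^1(\Sg_2,\sgn)^{\otimes2}=\ZZ/2$.

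In the other cases we show that $\varepsilon_4=-1$ and apply Proposition \ref{prop:crit}. Each branch at the center, taken on its own, satisfies (A) and (B). By Proposition \ref{prop:ineq}, a nontrivial labeling with trivial label at the center therefore has excess at most $-2$.

For a branch attached at a vertex $c$, let $f(\mu)$ be the largest contribution to the excess from its edges and its vertices other than $c$, given $\mu_c=\mu$. We list functions by their values at $(\one,211,22,4)$, so that $2\delta=(0,2,4,6)$ and $h=(0,0,0,1)$. Lemmas \ref{lem:upper} and \ref{lem:lower} give
\[
\begin{array}{lll}
\text{pendant edge of rank }3:&f\le(0,0,1,2),&\text{with equality at $22$ and $4$;}\\
\text{pendant edge of rank }2:&f\le(0,0,0,1),&\text{with equality at $4$.}
\end{array}
\]
For each of the three remaining stars, the sum of these functions is at most $(0,0,2,5)$, with equality at $4$. Subtracting $2\delta$ gives $\varepsilon_4=-1$.

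We claim that a leg with $\ell\ge1$ has $f\le(0,0,1,1)$ and $f(22)=1$. Let $g$ be the sum of the functions of the branches beyond its first edge, so that
\[
f(\mu)=\max_\nu\big(t_2(\mu,\nu)+g(\nu)-2\delta(\nu)\big).
\]
By induction on $\ell$, the function $g$ is bounded by $(0,0,1,2)$, $(0,0,0,3)$ or $(0,0,1,1)$. In each case $g-2\delta\le(0,-2,-3,-3)$, and the value $-3$ is attained at $22$ or at $4$. If $\mu,\nu\in\{22,4\}$, the term in the maximum is at most $4-3=1$. Otherwise it is at most $h(\mu)$, by Lemma \ref{lem:upper}(d). Lemma \ref{lem:lower} gives $f(22)=1$, and the claim follows.

So the three legs of a tripod contribute at most $(0,0,3,4)$, with equality at $22$. Again $\varepsilon_4=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Part (1) follows from Theorem \ref{thm:inv}. For (2), pass to a minimal star violating (A). Its truncated ranks $r'_e=\min(r_e,3)$ form one of the four sequences in Lemma \ref{lem:small}. By \eqref{eq:star}, some group $(\bigotimes_eL_e)_{\Sg_\beta}$ has $2$-torsion, where $\Sg_\beta\subseteq\Sg_4$ and $L_e=M^{\alpha}/\fa_{r'_e}M^{\alpha}$ for a partition $\alpha$ of $4$ depending on $e$. It suffices to show that, for all large $n$, each $L_e$ is an $\Sg_4$-summand of the module $N_e$ of degree $n$ and rank $r_e$. There are three cases.
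\begin{itemize}
\item If $\alpha$ has at most $r'_e$ parts, then $L_e=M^\alpha$. It is a summand of the restriction of $M^{(\alpha_1+n-4,\alpha_2,\dots)}$.
\item If $r_e=2$ and $\alpha$ is $(2,1,1)$ or $(1^4)$, then $L_e=A_{2,4}\otimes_{\Sg_\alpha}\ZZ$ with $\Sg_\alpha\subseteq\Sg_3$. Apply Lemma \ref{lem:restrict}.
\item Otherwise $r=r_e\ge3$ and $L_e=A_{3,4}$. Write $y_{r+1}=y_4z$, where $z$ is a signed sum of coset representatives. Then $z$ is part of a basis of $\ZZ\Sg_{r+1}$ over $\ZZ\Sg_4$. So $A_{r,r+1}=\ZZ\Sg_{r+1}/\ZZ y_{r+1}$ restricts to the sum of $A_{3,4}$ and a free module. Apply Lemma \ref{lem:restrict} again.
\end{itemize}

For (3), note that $\br$ and $\br'$ satisfy the same conditions. By (2) we may assume that (A) holds. In a component violating (B), take the smallest subtree containing all edges with $r'_e=3$ and all vertices of degree $4$. It is not a path, so it has a vertex $c$ with three branches. Follow each branch from $c$ up to the first edge of rank $3$ or the first further vertex of degree $4$. By (A), all four edges at a vertex of degree $4$ have rank $2$, and at most one of the three edges at $c$ has rank $3$. So the tree contains a tripod, and Lemma \ref{lem:small} applies.

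The final assertion follows because (A) and (B) pass to smaller rank sequences.
\end{proof}

\section{Integral equations and Gr\"obner bases}\label{sec:GB}

The single prime $3$ decides whether the equations are independent of the coefficient ring.

\begin{corollary}\label{cor:Z}
For fixed $\T$ and $\br$, the following are equivalent.
\begin{enumerate}
\item No vertex meets three edges of rank at least $2$.
\item For every $\bd$, the group $R_\ZZ$ is free, and the minors generate a prime ideal over every integral domain.
\item For every $\bd$, the minors generate a radical ideal over $\mathbb F_3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (1) implies (B), and it implies (A) for every $p$. Then $R_K$ is a domain for every field $K$, so $R_\ZZ$ is free by Proposition \ref{prop:nil}. For a domain $D$ with fraction field $K$, it follows that $D\otimes R_\ZZ$ embeds in $R_K$. This proves (2), which implies (3). Finally, (A) for $p=3$ is exactly (1), so (3) implies (1) by Theorem \ref{thm:odd}.
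\end{proof}

\begin{corollary}
Suppose that three edges of rank at least $2$ meet at a vertex. Then there is a $\bd$ such that the minors are not a Gr\"obner basis of $J_\CC(\bd,\br)$ for any term order.
\end{corollary}

\begin{proof}
By the proof of Theorem \ref{thm:odd}, we can choose $\bd$ such that $R_\ZZ$ has $3$-torsion. The minors have coefficients $\pm1$. So for any term order, $R_\ZZ$ is spanned by the monomials that are not divisible by the leading monomial of a minor. If the minors were a Gr\"obner basis over $\CC$, these monomials would be linearly independent, and $R_\ZZ$ would be free.
\end{proof}

By Example \ref{ex:333}, this already happens for $3\times3\times3$ tensors with ranks $(2,2,2)$. An extension of the Gr\"obner basis conjecture for tensor trains \cite[Conjecture 6.1]{HPSS26} to another network, valid for all $\bd$, is therefore possible only when the edges of rank at least $2$ form disjoint paths.

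\end{document}
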